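\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ple}{\preccurlyeq}

\begin{document}
\title{An Elementary Proof of the Sobolev Optimality\\
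of Spectral Regularized Kernel Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{HS26} proved that the spectral regularized kernel two-sample test is
minimax optimal over Sobolev balls, either with a shrinking bandwidth or with a
fixed kernel of finite smoothness. Their proof shows that the regularized
empirical covariance operator is close to its population version, by means of an
operator Bernstein inequality. We give a short, self-contained proof in which no
such closeness is needed. Operator monotonicity bounds the population
discrepancy by a Fourier integral. The Cauchy--Schwarz inequality passes this
bound to the sample, using only that the covariance estimator is unbiased. The
noise is bounded deterministically when the bandwidth shrinks, and by a
leave-one-out identity when the kernel is fixed. The same argument covers the MMD
test, the general-domain alternatives and the adaptive test. It also gives more:
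with a shrinking bandwidth the minimax rate holds for every smoothness and any
number $l\ge2$ of covariance samples, so the loss from sample splitting in the
original theorem is not intrinsic.
\end{abstract}

\section{Introduction}

In two-sample testing one observes $X_1,\dots,X_n$ from $P$ and $Y_1,\dots,Y_m$
from $Q$, all independent, and must decide whether $P=Q$. Goodness-of-fit testing
is the case in which $Q$ is known and can be simulated. Tests of a given level
are compared through the smallest separation $\Delta$ that they detect uniformly
over a class of alternatives. On $\R^d$, the standard class consists of the pairs
with densities $p,q$ in
\[
\cF_{s,\Delta}\coloneqq\bigl\{(P,Q):\ \|p\|_\infty\vee\|q\|_\infty\le M,\ \
p-q\in\mathcal S_d^s(L),\ \ \|p-q\|_2^2\ge\Delta\bigr\}.
\]
Here $\mathcal S_d^s(L)$ is the set of $f\in L^1\cap L^2$ with
$\int\|\omega\|_2^{2s}|\hat f(\omega)|^2d\omega\le(2\pi)^dL^2$, and
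$\hat f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$. With $N=n+m$, the minimax rate
for this class is $\Delta\asymp N^{-4s/(4s+d)}$ \citep{LY24}.

\paragraph{Convolution and regularization.}
The test based on the maximum mean discrepancy (MMD) of \citet{Gretton} attains
this rate if the bandwidth of its kernel shrinks with $N$ \citep{LY24,Schrab}.
A second family of tests keeps the kernel and whitens the mean embeddings by a
regularized inverse of a covariance operator \citep{HBM,BLY,HSL}. The main
result of \citet{HS26}, cited below as HS, is that these spectral regularized
tests attain the Sobolev rate as well. It has three parts. The regularized
discrepancy dominates a multiple of $\|p-q\|_2^2$ when the regularization
parameter $\lambda$ is small relative to the Fourier transform of the kernel on
a suitable ball (HS, Theorem~4.1). The rate then follows for a shrinking
bandwidth (HS, Theorem~4.5) and for a fixed kernel of finite smoothness (HS,
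Theorem~4.11).

\paragraph{The concentration approach.}
To pass from the discrepancy to the test, HS work on an event on which the
regularized empirical and population covariances agree up to constants in every
direction. Its probability is controlled by an operator Bernstein inequality for
U-statistics \citep{SS}. They also import moment bounds from \citet{HSL} and a
permutation tail bound from \citet{KBW}. The MMD test needs a separate
verification of the event, and adaptation needs a second power analysis. The
recent study of a closely related test by \citet{LY26} also rests on a
Bernstein inequality for the empirical covariance operator.

This event contains much more information than the test uses. The signal can be
bounded below by looking at the empirical covariance in one deterministic
direction, and the noise depends on it through one Hilbert--Schmidt norm. We
bound these two scalars in expectation.

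\medskip\noindent\textbf{Contributions.}
\begin{enumerate}[label=(\roman*)]
\item \emph{A power bound without operator concentration.}
Theorem~\ref{thm:power} bounds the Type-II error for every $\lambda$ and every
covariance sample size. It applies as stated to the MMD test and to the
Bonferroni levels of the adaptive test.

\item \emph{The main result of HS in full.}
Theorems~\ref{thm:signal}--\ref{thm:fixed} contain its three parts. The
general-domain and adaptive theorems of HS take a few more lines
(Theorems~\ref{thm:general} and~\ref{thm:adapt}). Beyond elementary probability
and operator theory, we quote only the Fourier formula for the norm of a
translation-invariant RKHS and the classical variance bound for a scalar
U-statistic.

\item \emph{Weaker hypotheses.}
No lower bound on the norm of the covariance operator is assumed. For a
shrinking bandwidth we also drop the covariance dominance condition, and the
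restriction $s>d/4$ under sample splitting. For a fixed kernel we remove the
logarithm from the cost of splitting.
\end{enumerate}

\noindent Several ingredients are borrowed. Pairing the observations and swapping
within pairs is the device of \citet[Section~6]{KBW}; we use the pairing for the
variance too. The comparison of random signs with Gaussian variables is standard
\citep[Chapter~4]{LT}. Lemma~\ref{lem:loo} combines the two leave-one-out
computations that \citet[Lemmas~2 and~3]{MR} made for ridge regression.
Covariance operators are related to convolution operators, for the purpose of
bounding eigenvalues, in \citet[Appendix~D]{HBM}. The frequency and eigenvalue
cutoffs and the rounding to a grid are as in HS. Each of these steps is proved
in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}

\subsection{Notation}

We assume $2\le m\le n\le Dm$, $0<\alpha\le e^{-1}$ and $0<\delta<1$. Let $\cH$
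be a separable reproducing kernel Hilbert space (RKHS) on a measurable space
$\mathcal X$, whose kernel $k$ is measurable with $k(x,x)\le\kappa$. Inner
products and norms without subscripts are those of $\cH$. The mean embedding
$\mu_P$ and the covariance operator $\Sigma_P$ are determined by
$\ip{\mu_P}{f}=\E_Pf$ and $\ip{\Sigma_Pf}{f}=\Var_Pf$, and
$\tr\Sigma_P\le\kappa$. Fix a reference distribution $R$, which may depend on
$(P,Q)$. Write
\[
v\coloneqq\mu_P-\mu_Q,\qquad \Sigma\coloneqq\Sigma_R,\qquad
\Sigma_\lambda\coloneqq\Sigma+\lambda I,\qquad
\cN(\lambda)\coloneqq\sum_i\min\{1,\lambda_i/\lambda\},
\]
where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $\Sigma$.

Recall that $0\ple S\ple T$ implies $\|S\|_\HS\le\|T\|_\HS$ for the
Hilbert--Schmidt norm, and also $T^{-1}\ple S^{-1}$ if $S$ is invertible. For
positive $S$ and $T$, the quantity $\|T^{1/2}ST^{1/2}\|_\HS^2=\tr[(ST)^2]$ is
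symmetric in $S$ and $T$, so it is monotone in each of them.

A spectral regularizer is a function $g_\lambda$ such that, for constants
$0<C_\ell\le C_u$,
\begin{equation}\label{eq:g}
\frac{C_\ell^2}{x+\lambda}\le g_\lambda(x)\le\frac{C_u^2}{x+\lambda},
\qquad 0\le x\le2\kappa .
\end{equation}
For a shrinking bandwidth we need only the weaker condition
\begin{equation}\label{eq:gweak}
\frac{C_\ell^2}{x+\lambda}\le g_\lambda(x)\le\frac{C_u^2}{\lambda},
\qquad 0\le x\le2\kappa ,
\end{equation}
which the constant function $g_\lambda\equiv1/\lambda$ satisfies with
$C_\ell=C_u=1$. The regularized discrepancy and its Tikhonov version are
\[
\eta\coloneqq\ip{g_\lambda(\Sigma)v}{v},\qquad
\eta_*\coloneqq\ip{\Sigma_\lambda^{-1}v}{v}.
\]
If the lower bound in~\eqref{eq:g} holds on the spectrum of $\Sigma$, then
$\eta\ge C_\ell^2\eta_*$.

\subsection{Test statistic}

Let $\mathbb Z_l=(Z_1,\dots,Z_l)$, $l\ge2$, be an i.i.d.\ sample from $R$,
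independent of the $X_i$ and $Y_j$. When $R$ is known, $l$ can be as large as we
wish. When $R$ depends on the unknown distributions, as $(P+Q)/2$ does,
$\mathbb Z_l$ comes from held-out data and $l\asymp N$; this is the
\emph{sample splitting} case. The unbiased estimator of $\Sigma$ is
\[
\hat\Sigma\coloneqq\frac1{2l(l-1)}\sum_{i\ne j}
\bigl(k(\cdot,Z_i)-k(\cdot,Z_j)\bigr)\otimes\bigl(k(\cdot,Z_i)-k(\cdot,Z_j)\bigr).
\]
Its spectrum lies in $[0,2\kappa]$, and $\ip{\hat\Sigma f}{f}$ is the sample
variance of $f(Z_1),\dots,f(Z_l)$. Put $\hat\Sigma_\lambda=\hat\Sigma+\lambda I$,
$\Gamma=g_\lambda(\hat\Sigma)$ and $A(x)=\Gamma^{1/2}k(\cdot,x)$. The statistic
studied by HS is
\[
\hat\eta\coloneqq\frac{\sum_{i\ne j}\ip{A(X_i)}{A(X_j)}}{n(n-1)}
+\frac{\sum_{i\ne j}\ip{A(Y_i)}{A(Y_j)}}{m(m-1)}
-\frac{2\sum_{i,j}\ip{A(X_i)}{A(Y_j)}}{nm}.
\]
Let $\hat q$ be the smallest number that $\hat\eta$ exceeds for at most a
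fraction $\alpha$ of the $N!$ permutations of the pooled sample. The test rejects
if $\hat\eta>\hat q$. It has level $\alpha$, since under $P=Q$ the pooled sample
is exchangeable given $\mathbb Z_l$. Its Type-II error is
$\beta\coloneqq\Prob\{\hat\eta\le\hat q\}$. For $g_\lambda\equiv1/\lambda$ the
statistic is a multiple of the MMD U-statistic, so the test is the MMD
permutation test for all $\lambda$ and $R$.

\section{Power analysis}\label{sec:power}

\subsection{Variance and threshold bounds}

Given $\mathbb Z_l$, the signal and the noise of the test are measured by
\[
\zeta\coloneqq\ip{\Gamma v}{v},\qquad
\sigma\coloneqq\bigl\|\Gamma^{1/2}(\Sigma_P+\Sigma_Q)\Gamma^{1/2}\bigr\|_\HS .
\]

\begin{lemma}[Variance and threshold]\label{lem:perm}
We have
\[
\E\bigl[(\hat\eta-\zeta)^2\mid\mathbb Z_l\bigr]
\le\frac{4\sigma\zeta}{m}+\frac{4\sigma^2}{m^2},
\qquad
\E\bigl[\hat q\vee0\mid\mathbb Z_l\bigr]
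\le\frac{32N\log(1/\alpha)}{m^2}\,(\sigma+\zeta).
\]
\end{lemma}

The next lemma controls $\sigma$ when the kernel is fixed. It is not used for a
shrinking bandwidth.

\begin{lemma}[Leave-one-out bound]\label{lem:loo}
Let $b\coloneqq1+2\kappa/(l\lambda)$. Then
$\E\tr[(\Sigma\hat\Sigma_\lambda^{-1})^2]\le4b^3\cN(\lambda)$.
\end{lemma}

\subsection{Power criterion}

\begin{theorem}[Type-II error]\label{thm:power}
Let $v\ne0$. Then
\[
\beta\le\frac{80N\log(1/\alpha)}{m^2}
\Bigl(1+\frac{C_u^2}{C_\ell^2}\,\frac{\cD}{\eta_*}\Bigr)
\]
in each of the following cases:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \eqref{eq:gweak} holds and $\cD=\|\Sigma_P+\Sigma_Q\|_\HS/\lambda$;
\item \eqref{eq:g} holds, $\Sigma_P,\Sigma_Q\ple c\,\Sigma$, and
$\cD=4c\,b^2\sqrt{\cN(\lambda)}$.
\end{enumerate}
\end{theorem}

Set $\varepsilon\coloneqq\log(1/\alpha)/(\delta N)$ and
$C_0\coloneqq160(D+1)^2C_u^2/C_\ell^2$. Since $N\le(D+1)m$, the theorem gives
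\begin{equation}\label{eq:crit}
\beta\le\delta\qquad\text{whenever}\qquad
C_0\varepsilon\le1\quad\text{and}\quad\eta_*\ge C_0\,\varepsilon\,\cD .
\end{equation}

\section{Minimax optimality}\label{sec:minimax}

It remains to bound $\eta_*$ from below and $\cD$ from above. In this section we
assume $C_0\varepsilon\le1$. Hypotheses on tuning parameters, such as
$\lambda\asymp h^d$, may hold with any constants, whereas $\Delta\gtrsim\cdots$
asks for a large enough constant. In \eqref{eq:band}, \eqref{eq:fixed} and
\eqref{eq:general} that constant depends on the fixed parameters in the
hypotheses, but not on $N$, $l$, $\lambda$, $h$, $\alpha$, $\delta$ or the
smoothness.

In the rates written in terms of $N$, we regard $\alpha$, $\delta$ and the
smoothness as fixed. Assuming that $N$ is large then costs nothing. Indeed, the
separation is bounded on each class (for example, $\|p-q\|_2^2\le2M$), so a large
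constant makes the class empty for small $N$.

\begin{assumption}[Translation invariance]\label{ass}
The kernel is $k(x,y)=K(x-y)$ for a real, continuous, integrable and positive
definite function $K$ on $\R^d$ with $\widehat K>0$ everywhere.
\end{assumption}

In this case $\widehat K$ is even, bounded and integrable, and by
\citet[Theorem~10.12]{Wendland}, $\cH$ consists of the continuous $f\in L^2$ for
which
\begin{equation}\label{eq:norm}
\|f\|^2=\frac1{(2\pi)^d}\int\frac{|\hat f(\omega)|^2}{\widehat K(\omega)}\,d\omega
\end{equation}
is finite. Let $m_K(\rho)\coloneqq\min_{\|\omega\|_2\le\rho}\widehat K(\omega)$.

\subsection{Lower bound on the discrepancy}

\begin{theorem}[Sobolev alternatives; cf.\ HS, Theorem 4.1]\label{thm:signal}
Let Assumption~\ref{ass} hold, let $R$ have a density bounded by $M$, and let
$\psi=p-q\in\mathcal S_d^s(L)$. If $t>0$ and $\|\psi\|_2^2\ge4L^2t^{2s}$, then
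for every $\lambda>0$,
\begin{equation}\label{eq:signal}
\eta_*\ \ge\ \frac1{(2\pi)^d}\int
\frac{|\hat\psi(\omega)|^2}{M+\lambda/\widehat K(\omega)}\,d\omega
\ \ge\ \frac34\cdot\frac{\|\psi\|_2^2}{M+\lambda/m_K(1/t)} .
\end{equation}
In particular, if $\lambda\le\frac M4m_K(1/t)$ and
$g_\lambda(x)(x+\lambda)\ge C_\ell^2$ on the spectrum of $\Sigma$, then
$\eta\ge\frac{3C_\ell^2}{5M}\|\psi\|_2^2$.
\end{theorem}

HS obtain the last bound with $1/2$ in place of $3/5$, by constructing a witness
function and estimating its norm and its approximation error. Here it follows
from inverting one operator inequality, \eqref{eq:dom} below. The same inequality
bounds the noise in the next theorem.

\subsection{Shrinking bandwidth}

\begin{theorem}[Shrinking bandwidth; cf.\ HS, Theorem 4.5 and Proposition 4.7]
\label{thm:band}
Let $K=\varphi(\cdot/h)$, where $\varphi$ is fixed and satisfies
Assumption~\ref{ass}. Suppose that \eqref{eq:gweak} holds and that $R$ has a
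density bounded by $M$. For $\lambda\asymp h^d$ and any $l\ge2$, we have
$\beta\le\delta$ on $\cF_{s,\Delta}$ provided
\begin{equation}\label{eq:band}
\Delta\gtrsim\max\{h^{2s},\ \varepsilon h^{-d/2}\}.
\end{equation}
Thus $\Delta\gtrsim h^{2s}$ suffices whenever $h\gtrsim N^{-2/(4s+d)}$, and
$h\asymp N^{-2/(4s+d)}$ gives the rate $N^{-4s/(4s+d)}$ for every $s>0$.
\end{theorem}

The MMD test is the case $g_\lambda\equiv1/\lambda$, for which we may take
$\lambda=h^d$ and $R=Q$. Under sample splitting with $s\le d/4$, HS take
$h\asymp(\log N/N)^{1/d}$ and obtain the slower rate $(\log N/N)^{2s/d}$. That
choice satisfies $h\gtrsim N^{-2/(4s+d)}$, so their statement is included as
well.

\subsection{Fixed kernel}

\begin{theorem}[Fixed kernel; cf.\ HS, Theorem 4.11]\label{thm:fixed}
Let Assumption~\ref{ass} hold with
$\widehat K(\omega)\ge c_K(1+\|\omega\|_2^2)^{-\tau}$ for some $c_K>0$ and
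$\tau>d/2$, and let \eqref{eq:g} hold. Suppose that, for all alternatives
considered, $R$ has a density bounded by $M$, $\Sigma_P,\Sigma_Q\ple c\,\Sigma$
and $\lambda_i\le C_1i^{-2\tau/d}$. For $1/l\lesssim\lambda\le1$, we have
$\beta\le\delta$ on $\cF_{s,\Delta}$ provided
\begin{equation}\label{eq:fixed}
\Delta\gtrsim\max\{\lambda^{s/\tau},\ \varepsilon\lambda^{-d/(4\tau)}\}.
\end{equation}
In particular:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\lambda\asymp N^{-4\tau/(4s+d)}$ gives the rate $N^{-4s/(4s+d)}$ if
$l\gtrsim1/\lambda$. This covers all $s>0$ when $R$ is known, and
$s\ge\tau-d/4$ when $l\asymp N$.
\item If $l\asymp N$ and $s\le\tau-d/4$, every $\lambda$ with
$1/N\lesssim\lambda\le1$ gives the rate $\lambda^{s/\tau}$.
\end{enumerate}
\end{theorem}

In (ii), $\lambda\asymp\log N/N$ yields the rate of HS, and $\lambda\asymp1/N$
improves it to $N^{-s/\tau}$.

\subsection{General-domain alternatives}

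Now let $\mathcal X$ and $k$ be arbitrary. Define $\cI:\cH\to L^2(R)$ by
$\cI f=f-\E_Rf$, so that $\Sigma=\cI^*\cI$, and let $\cT=\cI\cI^*$ be the
centered integral operator. For $\theta>0$, let $\cP_{\theta,\Delta}$ consist of
the pairs $P,Q\ll R$ for which $w=d(P-Q)/dR$ satisfies
\[
\|w\|_{L^2(R)}^2\ge\Delta\qquad\text{and}\qquad
w=\cT^\theta u\ \text{ for some $u$ with }\|u\|_{L^2(R)}\le L .
\]

\begin{theorem}[General domain; cf.\ HS, Theorem 4.17]\label{thm:general}
Suppose that \eqref{eq:g} holds and $\Sigma_P,\Sigma_Q\ple c\,\Sigma$. For
$1/l\lesssim\lambda\le1$, we have $\beta\le\delta$ on $\cP_{\theta,\Delta}$
provided
\begin{equation}\label{eq:general}
\Delta\gtrsim\max\{\lambda^{2\theta},\ \varepsilon\lambda^{-1/2}\}.
\end{equation}
In particular, $\lambda\asymp N^{-2/(4\theta+1)}$ gives the rate
$N^{-4\theta/(4\theta+1)}$ if $l\gtrsim1/\lambda$, which covers $\theta\ge1/4$
when $l\asymp N$. If $l\asymp N$ and $\theta\le1/4$, every $\lambda$ with
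$1/N\lesssim\lambda\le1$ gives the rate $\lambda^{2\theta}$.
\end{theorem}

\section{Adaptive test}\label{sec:adapt}

Consider dyadic grids $\Lambda=\{\lambda_L,2\lambda_L,4\lambda_L,\dots,\lambda_U\}$
and $\cW=\{h_L,2h_L,4h_L,\dots,h_U\}$ with
\[
\lambda_L,h_L\le1,\qquad N^{-2}\lesssim\lambda_L\asymp h_L^d,\qquad
\lambda_U\asymp h_U\asymp1 .
\]
For each $(\lambda,h)\in\Lambda\times\cW$, run the test with kernel
$\varphi(\cdot/h)$ at level $\alpha/|\Lambda\times\cW|$. The adaptive test
rejects if any of these tests does, and has level $\alpha$ by the union bound.

\begin{theorem}[Adaptation; cf.\ HS, Theorem 6.1 and Corollary 6.2]
\label{thm:adapt}
Let $l\gtrsim N$, $\varepsilon_N=\log\log N/N$ and
$\lambda_0=\lambda_L\vee N^{-1}$. For $N\ge N_0$, the adaptive test has Type-II
error at most $\delta$ in each of the following settings:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item that of Theorem~\ref{thm:band}, with
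$\Delta\gtrsim\max\{\varepsilon_N^{4s/(4s+d)},\,h_L^{2s}\}$;
\item that of Theorem~\ref{thm:fixed} for some kernel of the grid, with
$\Delta\gtrsim\max\{\varepsilon_N^{4s/(4s+d)},\,\lambda_0^{s/\tau}\}$;
\item that of Theorem~\ref{thm:general} for some kernel of the grid, with
$\Delta\gtrsim\max\{\varepsilon_N^{4\theta/(4\theta+1)},\,\lambda_0^{2\theta}\}$.
\end{enumerate}
Neither $N_0$ nor the implicit constants depend on $s$ or $\theta$. Parts
\textnormal{(b)} and \textnormal{(c)} also hold for a single kernel, with
aggregation over $\Lambda$ alone.
\end{theorem}

Taking $\lambda_L=h_L^d=\log N/N$ gives the adaptive rates of HS. Taking
$\lambda_L=h_L^d=N^{-2}$ instead makes the second term in (a) redundant for all
$s>0$.

\section{Discussion}

The proof shows why the accuracy of $\hat\Sigma$ is irrelevant when
$\lambda\asymp h^d$. Because $\Gamma\ple(C_u^2/\lambda)I$ for every sample, a poor
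estimate cannot inflate the noise. Because $\hat\Sigma$ is positive and unbiased,
it is rarely large in the one direction that certifies the signal. HS ask in
their Section~7 whether their losses from sample splitting are intrinsic, and
Theorem~\ref{thm:band} shows that the loss below $s=d/4$ is not. For a fixed
kernel and for general domains we remove only the logarithm, and we do not know
whether the minimax rate is attainable below the thresholds.

Theorem~\ref{thm:power}(ii) involves $\sqrt{\cN(\lambda)}$, whereas the
intermediate power criterion of HS involves the smaller quantity
$\|\Sigma\Sigma_\lambda^{-1}\|_\HS$. The trace and eigenvalue assumptions of the
separation theorems give bounds of the same order for both, so no rate is lost.
Like HS, we take the minimax lower bound from the literature. We have not
revisited their complementary results on the necessity of the spectral
condition, kernel normalization and asymmetric mixtures.

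\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:perm}}

We condition on $\mathbb Z_l$ throughout. For $x\in\mathcal X^N$, put
\[
V_i=A(x_i)-A(x_{n+i})\quad(1\le i\le m),\qquad
U(x)=\frac1{m(m-1)}\sum_{i\ne j}\ip{V_i}{V_j}.
\]
Expanding the inner products shows that $\hat\eta(x)$ is the average of $U$ over
the $n!$ rearrangements of $x_1,\dots,x_n$. If $x$ is random and its law is
invariant under these rearrangements, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\,\Phi(\hat\eta(x))\le\E\,\Phi(U(x))\qquad\text{for every convex }\Phi .
\end{equation}

\emph{Variance.} Let $x$ be the pooled sample $(W_1,\dots,W_N)=(X_1,\dots,X_n,Y_1,\dots,Y_m)$.
The $V_i$ are i.i.d.\ with mean $\mu=\Gamma^{1/2}v$ and covariance
$C=\Gamma^{1/2}(\Sigma_P+\Sigma_Q)\Gamma^{1/2}$, where $\|\mu\|^2=\zeta$ and
$\|C\|_\op\le\|C\|_\HS=\sigma$. In
\[
U-\zeta=\frac2m\sum_i\ip{V_i-\mu}{\mu}
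+\frac2{m(m-1)}\sum_{i<j}\ip{V_i-\mu}{V_j-\mu},
\]
all summands are centered and uncorrelated. Hence
$\E(U-\zeta)^2=\frac4m\ip{C\mu}{\mu}+\frac{2\sigma^2}{m(m-1)}$, and the first
claim follows from~\eqref{eq:jensen}.

\emph{Threshold.} Put $B_i=A(W_i)-\E A(Y_1)$ and
\[
J=\frac2{m(m-1)}\Bigl(\sum_{1\le i\ne j\le N}\ip{B_i}{B_j}^2\Bigr)^{1/2}.
\]
Each $M_i=\E[B_i\otimes B_i]$ satisfies $M_i\ple C+\mu\otimes\mu$. For $i\ne j$,
therefore, $\E\ip{B_i}{B_j}^2=\tr(M_iM_j)\le(\sigma+\zeta)^2$, and so
$\E J\le4N(\sigma+\zeta)/m^2$. It remains to show that
$\hat q\le8J\log(1/\alpha)$.

Fix the data and let $x$ be a uniformly random permutation of it. Let $H$ be the
symmetric $m\times m$ matrix with zero diagonal and
$H_{ij}=\ip{V_i}{V_j}/(m(m-1))$ for $i\ne j$. Each $\ip{V_i}{V_j}$ is a signed
sum of four of the inner products appearing in $J$, and each ordered pair of
observations is used at most once. Thus $\|H\|_\HS\le J$. If $J=0$, then all
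permuted statistics vanish and $\hat q=0$, so assume $J>0$.

Exchanging $x_i$ and $x_{n+i}$ preserves the law of $x$ and changes the sign of
$V_i$. Hence $U(x)$ has the law of $e^\top He$, where $e$ is the vector of signs
of an independent $G\sim N(0,I_m)$. For $i\ne j$ we have
$\E[G_iG_j\mid e]=\frac2\pi e_ie_j$. Given $x$, Jensen's inequality therefore
yields
\[
\E\exp\Bigl(\frac{e^\top He}{2\pi J}\Bigr)
\le\E\exp\Bigl(\frac{G^\top HG}{4J}\Bigr)
=\prod_i(1-y_i)^{-1/2}\le\exp(1/8),
\]
where the $y_i$ are the eigenvalues of $H/(2J)$. The last step uses
$\sum y_i=0$, $\sum y_i^2\le1/4$, and $-\log(1-y)\le y+y^2$ for $|y|\le1/2$.
By~\eqref{eq:jensen}, the same bound holds for $\E\exp(\hat\eta(x)/(2\pi J))$.
Markov's inequality now gives
$\hat q\le2\pi J(\log(1/\alpha)+1/8)\le8J\log(1/\alpha)$, since
$\log(1/\alpha)\ge1$. \qed

\subsection{Proof of Lemma~\ref{lem:loo}}

Let $\nu=\lfloor l/2\rfloor$, so that $l/2\le\nu+1\le l$. For $1\le i\le\nu$ put
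$\xi_i=(k(\cdot,Z_{2i})-k(\cdot,Z_{2i-1}))/\sqrt2$, and let $\xi_0$ be one more
independent copy. Then $\E[\xi_i\otimes\xi_i]=\Sigma$ and
$\|\xi_i\|^2\le2\kappa$. Define
\[
S=\sum_{i=1}^\nu\xi_i\otimes\xi_i,\qquad S_+=S+\xi_0\otimes\xi_0,\qquad
T=(S+l\lambda I)^{-1},\qquad T_+=(S_++l\lambda I)^{-1}.
\]
If $\bar f$ is the sample mean of $f\in\cH$, the inequality
$(y-z)^2/2\le y^2+z^2$ gives
$\ip{Sf}{f}\le\sum_i(f(Z_i)-\bar f)^2\le l\ip{\hat\Sigma f}{f}$. Hence
$\hat\Sigma_\lambda^{-1}\ple lT$.

Applying $S_++l\lambda I$ to both sides verifies the identity
\[
T\xi_0=\bigl(1+\ip{T\xi_0}{\xi_0}\bigr)\,T_+\xi_0 ,
\]
in which the scalar factor lies in $[1,b]$. Since $\xi_0$ is independent of $T$,
and $T_+$ is symmetric in $\xi_0,\dots,\xi_\nu$,
\begin{align*}
\E\tr[(\Sigma T)^2]&=\E\ip{\Sigma T\xi_0}{T\xi_0}
\le b^2\,\E\ip{\Sigma T_+\xi_0}{T_+\xi_0}
=\frac{b^2}{\nu+1}\,\E\tr(\Sigma T_+S_+T_+),\\
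\E\tr(\Sigma T)&=\E\ip{T\xi_0}{\xi_0}
\le b\,\E\ip{T_+\xi_0}{\xi_0}
=\frac{b}{\nu+1}\,\E\tr(T_+S_+).
\end{align*}
The two lines can be chained, because $T_+S_+T_+\ple T_+\ple T$. Finally,
$T_+S_+\ple I$ and $\E[T_+S_+]\ple\E S_+/(l\lambda)\ple\Sigma/\lambda$. Taking
the trace in an eigenbasis of $\Sigma$ gives $\E\tr(T_+S_+)\le\cN(\lambda)$.
Altogether,
\[
\E\tr[(\Sigma\hat\Sigma_\lambda^{-1})^2]\le l^2\,\E\tr[(\Sigma T)^2]
\le\frac{l^2b^3}{(\nu+1)^2}\,\cN(\lambda)\le4b^3\cN(\lambda),
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

Let $f=\Sigma_\lambda^{-1}v$, so that
$\ip fv=\ip{\Sigma_\lambda f}{f}=\eta_*>0$, and let
$\varrho=\ip{\hat\Sigma_\lambda f}{f}/\eta_*$. Since $\hat\Sigma$ is unbiased,
$\E\varrho=1$. By the lower bound on $g_\lambda$ and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:cs}
\zeta\ge C_\ell^2\ip{\hat\Sigma_\lambda^{-1}v}{v}
\ge C_\ell^2\,\frac{\ip fv^2}{\ip{\hat\Sigma_\lambda f}{f}}
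=\frac{C_\ell^2\,\eta_*}{\varrho}.
\end{equation}
If the test does not reject, then $\hat\eta\le\zeta/2$ or $\hat q\ge\zeta/2$.
With $y=\sigma/(m\zeta)$, Lemma~\ref{lem:perm} and Markov's inequality bound the
conditional probabilities of these two events by
\[
\min\{1,16(y+y^2)\}\le32y\qquad\text{and}\qquad
\frac{64N\log(1/\alpha)}{m^2}\Bigl(1+\frac\sigma\zeta\Bigr).
\]
We add these, use $N\ge2m$ and~\eqref{eq:cs}, and average over $\mathbb Z_l$:
\[
\beta\le\frac{80N\log(1/\alpha)}{m^2}
\Bigl(1+\frac{\E[\sigma\varrho]}{C_\ell^2\,\eta_*}\Bigr).
\]
It remains to check that $\E[\sigma\varrho]\le C_u^2\cD$.

In case (i), $\Gamma\ple(C_u^2/\lambda)I$, so $\sigma\le C_u^2\cD$ surely, and
$\E\varrho=1$ concludes the proof.

In case (ii), $\Gamma\ple C_u^2\hat\Sigma_\lambda^{-1}$ and
$\Sigma_P+\Sigma_Q\ple2c\,\Sigma$, so Lemma~\ref{lem:loo} gives
$\E\sigma^2\le16c^2C_u^4b^3\cN(\lambda)$. The sample variance
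$\ip{\hat\Sigma f}{f}$ is a U-statistic of order two. Its kernel
$\frac12(f(Z_1)-f(Z_2))^2$ takes values in $[0,2\kappa\|f\|^2]$ and has mean
$\ip{\Sigma f}{f}$. The variance of such a U-statistic is at most $2/l$ times
that of its kernel \citep[Section~5]{Hoeffding}. As
$\eta_*=\ip{\Sigma f}{f}+\lambda\|f\|^2$, we get
\[
\Var\varrho\le\frac{4\kappa\|f\|^2\ip{\Sigma f}{f}}{l\,\eta_*^2}
\le\frac\kappa{l\lambda}.
\]
Thus $\E\varrho^2\le b$, and
$\E[\sigma\varrho]\le(\E\sigma^2\,\E\varrho^2)^{1/2}\le C_u^2\cD$. \qed

\subsection{Proof of Theorem~\ref{thm:signal}}

Let $\mathsf K$ be convolution with $K$, that is, multiplication of Fourier
transforms by $\widehat K$. By~\eqref{eq:norm}, it is a positive operator on
$\cH$ with $\|\mathsf K\|_\op\le\|\widehat K\|_\infty$ and
$\ip{\mathsf Kf}{f}=\|f\|_2^2$. Since $\Var_Rf\le M\|f\|_2^2$,
\begin{equation}\label{eq:dom}
\Sigma_R\ple M\,\mathsf K\qquad\text{for every $R$ with a density bounded by $M$}.
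\end{equation}
Hence $\eta_*\ge\ip{(M\mathsf K+\lambda I)^{-1}v}{v}$. By~\eqref{eq:norm} and
$\hat v=\widehat K\hat\psi$, this inner product is the middle term
of~\eqref{eq:signal}. The Sobolev condition gives
\[
\frac1{(2\pi)^d}\int_{\|\omega\|_2>1/t}|\hat\psi(\omega)|^2\,d\omega
\le L^2t^{2s}\le\frac14\|\psi\|_2^2 .
\]
Restricting the integral in~\eqref{eq:signal} to $\|\omega\|_2\le1/t$ thus gives
the second inequality. The last claim follows from $\eta\ge C_\ell^2\eta_*$. \qed

\subsection{Proof of Theorems~\ref{thm:band}, \ref{thm:fixed} and~\ref{thm:general}}

In each case we verify~\eqref{eq:crit}. The rates in terms of $N$ follow by
substituting the stated $h$ or $\lambda$, with $\varepsilon\asymp1/N$.

\emph{Shrinking bandwidth.} Here $\kappa=\varphi(0)$ and
$\widehat K=h^d\hat\varphi(h\,\cdot)$, so $m_K(1/h)\asymp h^d\asymp\lambda$. If
$\Delta\ge4L^2h^{2s}$, then \eqref{eq:signal} with $t=h$ gives
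$\eta_*\gtrsim\Delta$. Applying~\eqref{eq:dom} to $P$ and to $Q$,
\[
\|\Sigma_P+\Sigma_Q\|_\HS^2\le\|\Sigma_P+\Sigma_Q\|_\op\tr(\Sigma_P+\Sigma_Q)
\le4M\kappa\|\hat\varphi\|_\infty h^d .
\]
So $\cD\lesssim h^{-d/2}$ in Theorem~\ref{thm:power}(i), and \eqref{eq:band}
implies~\eqref{eq:crit}.

\emph{Fixed kernel.} Take $t=\lambda^{1/(2\tau)}\le1$, for which
$m_K(1/t)\ge2^{-\tau}c_K\lambda$. If $\Delta\ge4L^2\lambda^{s/\tau}$, then
\eqref{eq:signal} gives $\eta_*\gtrsim\Delta$. Moreover $b\lesssim1$ and
\[
\cN(\lambda)\le\int_0^\infty\min\{1,C_1x^{-2\tau/d}/\lambda\}\,dx
=\frac{2\tau}{2\tau-d}\Bigl(\frac{C_1}{\lambda}\Bigr)^{d/(2\tau)} .
\]
So $\cD\lesssim\lambda^{-d/(4\tau)}$ in Theorem~\ref{thm:power}(ii), and
\eqref{eq:fixed} implies~\eqref{eq:crit}.

\emph{General domain.} Since $\E_Rw=0$, we have $v=\cI^*w$, and hence
$\eta_*=\ip{\cT(\cT+\lambda I)^{-1}w}{w}_{L^2(R)}$. The part of $w=\cT^\theta u$
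on eigenvalues below $\lambda$ has squared norm at most $L^2\lambda^{2\theta}$.
On the other eigenvalues, $x/(x+\lambda)\ge1/2$. Thus $\eta_*\ge\Delta/4$ if
$\Delta\ge2L^2\lambda^{2\theta}$. Moreover $b\lesssim1$ and
$\cN(\lambda)\le\kappa/\lambda$. So $\cD\lesssim\lambda^{-1/2}$ in
Theorem~\ref{thm:power}(ii), and \eqref{eq:general} implies~\eqref{eq:crit}. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

There are $O(\log^2N)$ grid points. At the corrected level, therefore,
$\varepsilon\lesssim\varepsilon_N$, and $C_0\varepsilon\le1$ for large $N$. It
suffices to find one grid point whose test has Type-II error at most $\delta$.
Note that if $x$ lies between the smallest point of a grid and $1$, then rounding
$x$ down to that grid changes it by at most a constant factor.

For (a), round $x=\varepsilon_N^{2/(4s+d)}\vee h_L$ down to $h\in\cW$. Since
$\lambda_L\asymp h_L^d$ and $\lambda_U\asymp1$, some $\lambda\in\Lambda$
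satisfies $\lambda\asymp h^d$. As $\varepsilon_N\le x^{2s+d/2}$, the right side
of~\eqref{eq:band} is $O(x^{2s})$, which is the stated rate.

For (b) and (c), the right sides of \eqref{eq:fixed} and~\eqref{eq:general} have
the form $\max\{\lambda^a,\varepsilon\lambda^{-a'}\}$, with
$(a,a')=(s/\tau,d/(4\tau))$ and $(2\theta,1/2)$ respectively. Round
$x=\varepsilon_N^{1/(a+a')}\vee\lambda_0$ down to $\lambda\in\Lambda$. Then
$1/l\lesssim\lambda\le1$, and the maximum is $O(x^a)$, which is again the stated
rate. This step does not use $\cW$.

Rounding down can only decrease $h^{2s}$ and $\lambda^a$, and the exponents $d/2$
and $a'$ do not involve the smoothness. Hence no constant depends on $s$ or
$\theta$. \qed

\end{document}
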